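\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Hodge decompositions in arbitrary weight on quotients of Drinfel'd's space in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\spec}{{\rm Spec}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bG}{{\mathbf G}}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a local field of characteristic $p$ and let $X_\Gamma$ be a projective quotient of Drinfel'd's symmetric space of dimension $d$ over $K$. Let $M$ be any finite dimensional $K[\Gamma]$-module. We prove that, for all but finitely many automorphisms $\sigma$ of $K$, the Hodge spectral sequence of $X_\Gamma$ with coefficients in the twist $M_\sigma$ degenerates and the Hodge filtration is opposite to the covering filtration. For rational representations $M$ of $\GL_{d+1}(K)$ and $d\ge2$ we show that the exceptional $\sigma$ are algebraic over the global field of definition of $\Gamma$. Thus every transcendental twist of every rational representation has a Hodge decomposition of the kind conjectured by P.~Schneider.
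\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $K$ be a non-Archimedean local field and $X$ Drinfel'd's symmetric space of dimension $d\ge1$ over $K$. Fix a discrete, cocompact and torsionfree subgroup $\Gamma\subset\SL_{d+1}(K)$. A finite dimensional $K[\Gamma]$-module $M$ defines a vector bundle with connection $\cM$ on the smooth projective variety $X_\Gamma=\Gamma\backslash X$. Its de Rham cohomology $H^*(M)$ is the abutment of the Hodge spectral sequence and of the covering spectral sequence,
\begin{gather}
E_1^{j,r}=H^r(X_\Gamma,\cM\otimes\Omega^j)\Longrightarrow H^{j+r}(M),\label{hod}\\
E_2^{r,j}=H^r(\Gamma,M\otimes H^j_{dR}(X))\Longrightarrow H^{j+r}(M).\label{cov}
\end{gather}
For $K$ of characteristic zero, Schneider \cite{Sch} conjectured that the two resulting filtrations $F_H^\bullet$ and $F_\Gamma^\bullet$ of $H^d(M)$ are opposite. Iovita and Spiess \cite{IS} proved this for $M=K$. Grosse-Kl\"onne \cite{GK1} treated the rational representations with small weights, that is, the trivial representation, the standard representation and its dual. For these three he showed, in any characteristic, that (\ref{hod}) degenerates in $E_1$ and that logarithmic forms split $F_H^\bullet$. In characteristic zero he identified this splitting with $F_\Gamma^\bullet$. Kohlhaase and Schraen \cite{KS} proved, in characteristic zero, that $F_H^\bullet$ agrees with Schneider's reduced Hodge filtration, and they settled a further case of the conjecture.

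The hypothesis on the weights cannot simply be dropped, since (\ref{hod}) does not degenerate for general rational $M$. Matters change if $M$ is replaced by its twist $M_\sigma$ by an automorphism $\sigma$ of $K$. Such twists appear at the end of \cite{GK1}. In \cite{GK2} it is shown that (\ref{hod}) degenerates for the non-trivial twists of rational representations if $K$ has characteristic zero and $X_\Gamma$ comes from a Shimura variety; the splitting conjecture for these twists is left open there. That proof rests on Hodge theory in characteristic zero.

In this paper $K$ has characteristic $p$, so that its automorphism group is uncountable. We obtain both the degeneration and the splitting, with no condition on the weights, for almost all twists. Let $\pi$ be a prime element and $C$ a completed algebraic closure of $K$. We allow $\sigma$ to be any continuous field embedding $K\to C$, put $M_\sigma=M\otimes_{K,\sigma}C$, and work on $Y=X_\Gamma\otimes_KC$. For a finite dimensional $C[\Gamma]$-module $N$ let $Z^j(N)$ be the sheaf of closed $j$-forms on $Y$ with coefficients in $N$. Consider the following two properties of $N$.
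\begin{itemize}
\item[(a)] The spectral sequence (\ref{hod}) degenerates in $E_1$, and closed forms split the Hodge filtration: the natural map $\bigoplus_{j\ge i}H^{m-j}(Y,Z^j(N))\to F_H^iH^m(N)$ is bijective for all $i,m$.
\item[(b)] The spectral sequence (\ref{cov}) degenerates in $E_2$, and for all $i,m$ we have
\begin{gather}H^m(N)=F_H^{i+1}\oplus F_\Gamma^{m-i}.\label{split}\end{gather}
\end{itemize}

{\bf Theorem:} (see Proposition \ref{dec} and Theorems \ref{gen}, \ref{fin}, \ref{alg}) {\it Suppose that $K$ has characteristic $p$.

(i) Let $M$ be any finite dimensional $K[\Gamma]$-module. Then $M_\sigma$ satisfies (a) and (b) for all but finitely many automorphisms $\sigma$ of $K$. It also does so for every embedding $\sigma$ such that $\sigma(\pi)$ is transcendental over $K$.

(ii) Let $M$ be any rational representation of $\GL_{d+1}(K)$. Apart from the maps $x\mapsto x^{p^r}$, $r\ge1$, there are only finitely many embeddings $\sigma$ for which $M_\sigma$ fails to satisfy (a) and (b).

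(iii) Suppose that $d\ge2$, or more generally that $\Gamma$ is arithmetic, and let $F\subset K$ be its global field of definition. If $\sigma(F)$ contains an element transcendental over $F$, then $M_\sigma$ satisfies (a) and (b) for every rational representation $M$.}\\

For example, if $K={\mathbb F}_q((\pi))$, then the single substitution $\pi\mapsto\sum_{i\ge1}\pi^{i!}$ works for all $d$, all $\Gamma$ arithmetic over ${\mathbb F}_q(\pi)$ and all rational $M$. There are two complements. For the three untwisted representations of \cite{GK1}, the decomposition (\ref{split}) remains true in characteristic $p$ (Proposition \ref{small}). For $d=1$ and rational $M$, the sequence (\ref{hod}) degenerates for {\it every} automorphism $\sigma\neq{\rm id}$ (Corollary \ref{curve}).

Exceptions do occur, and the powers of Frobenius must be excluded in (ii); see the remark closing section \ref{secrat}. We do not determine the finite exceptional set. In particular we do not know whether, for rational $M$, it can contain an automorphism other than the identity. The splitting in (a) is the logarithmic one where both are defined, but for large weights we do not claim that it is represented by logarithmic forms. Nothing is proved here about Schneider's conjecture in characteristic zero.

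We outline the argument. Properties (a) and (b) follow once the sheaves of exact forms have no cohomology. This is the ordinarity condition of \cite{BK} and \cite{IR}, with coefficients; for curves, the idea of letting the coefficients vary goes back to Raynaud \cite{Ray}. In section \ref{secord} we deduce ordinarity from \cite{GK1} when the monodromy is finite. In characteristic $p$ every representation of $\Gamma$ specializes to one with finite image. Moreover the embeddings $\sigma$ form a union of punctured discs, with coordinate $t=\sigma(\pi)$. In section \ref{sectw} we combine these two facts to prove ordinarity for $|t|$ close to $1$, and (i) follows by analytic continuation. In section \ref{secrat} we extend the family across $t=0$ by means of Anderson generating functions, which gives (ii). In section \ref{secalg} we complete it to a shtuka over $F$ and derive (iii) from the infinitesimal rigidity of this shtuka.\\

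{\it Notations:} From now on $K=k((\pi))$ with $|k|=q=p^f$, and $n=d+1$. Points of $X$ are lines spanned by column vectors $z=(z_0,\ldots,z_d)$ with $K$-linearly independent coordinates, and $\GL_n(K)$ acts by matrix multiplication. By \cite{Mus}, $X_\Gamma$ is projective with ample canonical bundle. We use rigid GAGA freely. All $\Gamma$-modules are finite dimensional. A rational representation is a morphism of $K$-groups $\GL_n\to\GL(M)$. We write $\Fr$ for the automorphism $x\mapsto x^p$ of $C$, and $\Fr^r$ also for the restriction of its $r$-th power to $K$. The absolute Frobenius of a scheme is denoted by $\phi$.

\section{Ordinary local systems}\label{secord}

Let $Y'$ be the base change of $Y$ along $\Fr$. It is the quotient by $\Gamma$ of the corresponding base change of $X$. The relative Frobenius $\phi_{Y/C}:Y\to Y'$ is a finite flat homeomorphism, and $\phi_{Y/C,*}\Omega_Y^\bullet$ has linear differentials. Its sheaves of boundaries $B^j$ and of cycles $Z^j$ are vector bundles. By Cartier's theorem we have exact sequences
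\begin{gather}
0\to Z^j\to\phi_{Y/C,*}\Omega^j_Y\to B^{j+1}\to0,\qquad
0\to B^j\to Z^j\to\Omega^j_{Y'}\to0.\label{car}
\end{gather}
Put $B=\bigoplus_jB^j$. Both $Y'$ and $B$ are defined over $K$.

A $C[\Gamma]$-module $N$ defines flat bundles $\cN$ on $Y$ and $\cN'$ on $Y'$, and $\cN$ is $\phi_{Y/C}^*\cN'$ with its canonical connection. Hence
$$\phi_{Y/C,*}(\cN\otimes\Omega_Y^\bullet)=\cN'\otimes\phi_{Y/C,*}\Omega_Y^\bullet$$
as complexes. So the sheaves of exact and of closed forms with coefficients in $N$ are $B^j(N)=\cN'\otimes B^j$ and $Z^j(N)=\cN'\otimes Z^j$. We regard them as sheaves on $Y$ or on $Y'$.\\

{\bf Definition:} The module $N$ is {\it ordinary} if $H^*(Y',\cN'\otimes B)=0$.\\

Extensions and direct summands of ordinary modules are ordinary. Moreover $N$ is ordinary if its restriction to a normal subgroup $\Gamma_1$ of finite index is. Indeed, the formation of $B$ commutes with \'etale pull back, so this follows from the Hochschild--Serre spectral sequence of the Galois covering $X_{\Gamma_1}\to X_\Gamma$.

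Write $\tau_{\le i}$ for the canonical truncation of a complex.

\begin{lem}\label{conj}
The spectral sequence (\ref{cov}) is the one attached to the filtration of $\cN\otimes\Omega_Y^\bullet$ by the $\tau_{\le i}$. In particular $F_\Gamma^{m-i}H^m(N)$ is the image of $H^m(Y,\tau_{\le i}(\cN\otimes\Omega_Y^\bullet))$.
\end{lem}

{\sc Proof:} The space $X$ and its base changes are Stein spaces. The pull backs to $X_C$ of $\cN\otimes\Omega^j_Y$, $B^j(N)$ and $Z^j(N)$ are coherent on the Frobenius twist of $X_C$, hence acyclic \cite{Kie}. Therefore
$$R\Gamma(X_C,\tau_{\le i}(N\otimes\Omega^\bullet))=\tau_{\le i}(N\otimes\Omega^\bullet(X_C)).$$
Now take the cohomology of $\Gamma$.\hfill$\Box$

\begin{pro}\label{dec}
An ordinary module $N$ satisfies (a) and (b).
\end{pro}

{\sc Proof:} Give $Z^\bullet(N)$ the zero differential. Its inclusion into $\cN\otimes\Omega_Y^\bullet$ respects the stupid filtrations and the canonical filtrations. On the graded pieces it induces $Z^j(N)\to\cN\otimes\Omega^j_Y$ and $Z^j(N)\to Z^j(N)/B^j(N)$ respectively. By ordinarity both maps are isomorphisms in cohomology. Thus, by Lemma \ref{conj}, the sequences (\ref{hod}) and (\ref{cov}) are isomorphic to the two spectral sequences of $Z^\bullet(N)$, and these degenerate. We obtain $H^m(N)=\bigoplus_jH^{m-j}(Y,Z^j(N))$. The terms with $j>i$ make up $F_H^{i+1}$ and those with $j\le i$ make up $F_\Gamma^{m-i}$.\hfill$\Box$\\

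The group $\Gamma$ acts freely on the Bruhat--Tits building and preserves types, so the natural formal model of $X_\Gamma$ is strictly semistable. We use the following result of Grosse-Kl\"onne (\cite{GK1}, Proposition 4.5 and the proof of Corollary 5.1).
\begin{itemize}
\item[(L)] Let $M$ be $K$, $K^n$ or $(K^n)^*$. After a finite extension of scalars, the direct image of $\cM\otimes\Omega^\bullet$ on the formal model contains a subcomplex ${\mathcal Log}^\bullet$ with zero differential such that each inclusion ${\mathcal Log}^j\to\cM\otimes\Omega^j$ is an isomorphism in cohomology.
\end{itemize}

\begin{pro}\label{finite}
If $\Gamma$ acts on $N$ through a finite quotient, then $N$ is ordinary.
\end{pro}

{\sc Proof:} After shrinking $\Gamma$ we may assume $N=C$. The assertion is then the ordinarity of $Y$ (compare \cite{Ill}), which we derive from (L). Let $b_j$, $z_j$, $h_j$ be the total dimensions of the cohomology of $B^j$, $Z^j$, $\Omega^j_Y$. The sections of ${\mathcal Log}^j$ are closed, so $H^r(Y,Z^j)\to H^r(Y,\Omega_Y^j)$ is surjective for all $r$. The first sequence in (\ref{car}) therefore gives $z_j=h_j+b_{j+1}$. The second gives $z_j\le b_j+h_j$. Hence $b_{j+1}\le b_j$, and $b_0=0$.\hfill$\Box$

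\begin{pro}\label{small}
Let $M$ be $K$, $K^n$ or $(K^n)^*$. Then (\ref{split}) holds for $N=M\otimes_KC$, and the summands of the logarithmic splitting of \cite{GK1} are the spaces $F_H^j\cap F_\Gamma^{m-j}$.
\end{pro}

{\sc Proof:} We argue by duality, as in \cite{IS} and \cite{GK1}. By (L), $H^m(N)$ is the direct sum of the images of the groups $H^{m-j}({\mathcal Log}^j)$. By Lemma \ref{conj} the $j$-th image lies in $F_H^j\cap F_\Gamma^{m-j}$. Thus $H^m(N)=F_H^{i+1}+F_\Gamma^{m-i}$, and both assertions follow if this sum is direct.

In the same way $H^{2d-m}(N^*)$ is the sum of $F_H^{d-i}$ and of the image $I$ of the cohomology of $\tau_{\le d-i-1}$. Under the perfect Poincar\'e pairing, $F_H^{i+1}$ is orthogonal to $F_H^{d-i}$. Also $F_\Gamma^{m-i}$ is orthogonal to $I$, because the pairing between them factors through $H^{2d}(Y,\tau_{\le d-1}\Omega_Y^\bullet)=0$. Hence $F_H^{i+1}\cap F_\Gamma^{m-i}=0$.\hfill$\Box$

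\section{Twists of $K[\Gamma]$-modules}\label{sectw}

Let $\cD$ be the set of continuous embeddings $\sigma:K\to C$. Such a $\sigma$ is given by the class $a\in{\mathbb Z}/f$ with $\sigma|_k=\Fr^a|_k$ and by an arbitrary element $t=\sigma(\pi)$ with $0<|t|<1$. Thus $\cD$ is the set of $C$-points of a disjoint union of punctured open unit discs $\bD_a^*$ over $K$. We write $\overline\cD=\coprod_a\bD_a$ for the union of the full discs. Each $x\in K$ defines an analytic function $\sigma\mapsto\sigma(x)$ on $\cD$, and this gives ring homomorphisms
\begin{gather}K\longrightarrow\cO(\cD),\qquad\cO_K\longrightarrow\cO(\overline\cD).\label{fun}\end{gather}
So for a $K[\Gamma]$-module $M$ the twists $M_\sigma$ form an analytic family. Put
$$\Sigma(M)=\{\sigma\in\cD\ |\ M_\sigma\mbox{ is not ordinary}\}.$$

We will use semicontinuity in the following form. Let $P$ be a projective variety, $S$ a rigid space and ${\mathcal F}$ a vector bundle on $P\times S$. By Kiehl's finiteness theorem \cite{Kie}, the derived direct image of ${\mathcal F}$ is a perfect complex on $S$, and its derived fibres compute the $H^*(P,{\mathcal F}_s)$. Hence the points $s$ with $H^*(P,{\mathcal F}_s)\ne0$ form a Zariski closed subset, defined over the same field as the data. In particular, in a family of $\Gamma$-modules over a $K$-rigid space, the non-ordinary members form a Zariski closed subset defined over $K$.

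\begin{pro}\label{bdry}
For every $K[\Gamma]$-module $M$ there is a $\rho_0<1$ such that $M_\sigma$ is ordinary whenever $|\sigma(\pi)|>\rho_0$.
\end{pro}

{\sc Proof:} Twisting $M$ by the automorphisms of $K$ which fix $\pi$ permutes the discs, so it is enough to treat $\bD_0^*$. Choose a basis of $M$. Since $\Gamma$ is finitely generated, all its matrix entries lie in a finitely generated $k$-subalgebra $R=k[x_1,\ldots,x_l]$ of $K$. Let $S$ be the affinoid subdomain of $\spec(R\otimes_kK)^{an}$ defined by $|x_i|\le|\pi|^{-1}$ for all $i$. It carries a family of $\Gamma$-modules, and $R\otimes_kK$ is dense in $\cO(S)$.

Choose a $k$-algebra homomorphism from $R$ to a finite subfield of $C$. This is a point $s_0$ of $S$ at which $\Gamma$ has finite image, so it is ordinary by Proposition \ref{finite}. Hence there is a $u\in\cO(S)$ which vanishes at all non-ordinary points and satisfies $u(s_0)\ne0$. Choose
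$$u_0=\sum_ir_i\otimes c_i\in R\otimes_kK\qquad\mbox{with}\qquad\varepsilon:=\sup_S|u-u_0|<|u(s_0)|,$$
where the $r_i$ are linearly independent over $k$. Since $|r_i(s_0)|\le1$, we have
$$c:=\max_i|c_i|\ge|u_0(s_0)|>\varepsilon.$$

Expand $r_i=\sum_\nu r_{i\nu}\pi^\nu$ with $r_{i\nu}\in k$, and put $b_\nu=\sum_ir_{i\nu}c_i$. The $b_\nu$ vanish for $\nu\ll0$. The rows of the matrix $(r_{i\nu})$ are linearly independent, so the $b_\nu$ span the same $k$-vector space as the $c_i$. Thus $\max_\nu|b_\nu|=c$. Let $\nu_0$ be the smallest index with $|b_{\nu_0}|=c$.

Now let $\sigma\in\bD_0^*$ with $|t|$ sufficiently close to $1$. Then $|\sigma(x_i)|\le|\pi|^{-1}$ for all $i$, so $\sigma|_R$ is a point of $S$. The module at this point is $M_\sigma$. Furthermore
$$|u_0(\sigma|_R)|=\Big|\sum_\nu b_\nu t^\nu\Big|=c\,|t|^{\nu_0}>\varepsilon.$$
Therefore $u(\sigma|_R)\ne0$, and $M_\sigma$ is ordinary.\hfill$\Box$

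\begin{satz}\label{gen}
Let $M$ be a $K[\Gamma]$-module. For each $\rho>0$ only finitely many $\sigma\in\Sigma(M)$ satisfy $|\sigma(\pi)|\ge\rho$. In particular $\Sigma(M)$ contains only finitely many automorphisms of $K$. For each $\sigma\in\Sigma(M)$ the element $\sigma(\pi)$ is algebraic over $K$.
\end{satz}

{\sc Proof:} The set $\Sigma(M)\cap\bD_a^*$ is Zariski closed and defined over $K$. By Proposition \ref{bdry} it is contained in $\{|t|\le\rho_0\}$. Hence its intersection with a large closed annulus is contained in the zero set of a non-zero analytic function defined over $K$. Such a function has finitely many zeros, all algebraic over $K$. Finally, automorphisms of $K$ satisfy $|t|=|\pi|$.\hfill$\Box$

\section{Rational representations}\label{secrat}

In this section all rigid spaces, including $X$, are taken over $C$. For rational $M$ we modify the family of bundles $\cM_\sigma$ at the points $\sigma=\Fr^r$, $r\ge0$, in such a way that it extends to $\overline\cD$. The matrix $\Psi$ used for this is Anderson's rigid analytic trivialization of a Drinfel'd module \cite{And}, in the explicit form given by Pellarin (\cite{Pel}, section 4.2). For the general theory of Frobenius structures on the punctured disc see \cite{HP}. We prove the facts we need.

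For a meromorphic function $u$ on $X\times\cD$ define $\phi^*u$ by
\begin{gather}(\phi^*u)(z,\Fr\circ\sigma)=u(z,\sigma)^p.\label{phi}\end{gather}
This operation passes from $\bD_a^*$ to $\bD_{a+1}^*$ and raises the coefficients of a Laurent series in $t$ to the $p$-th power. It fixes the functions (\ref{fun}). We write $u^{(i)}$ for the result of raising the coefficients to the $q^i$-th power. Until Lemma \ref{ext} is proved we work on $\bD_0^*$. There we write $\gamma(t)$ for the image of $\gamma\in\SL_n(K)$ under (\ref{fun}).

Put $\theta=\pi^{-1}$ and $T=t^{-1}$, and normalize the points of $X$ by $z_0=1$. Let $e_z(w)=\sum_{i\ge0}\alpha_i(z)w^{q^i}$ be the exponential function of the lattice $\Lambda_z=\sum_jk[\theta]z_j$. By \cite{Dr1} it is holomorphic on $X\times{\mathbb A}^1$, its kernel is $\Lambda_z$, and
$$e_z(\theta w)=\theta e_z(w)+\sum_{i=1}^ng_i(z)e_z(w)^{q^i}$$
with $g_i\in\cO(X)$ and $g_n\in\cO(X)^\times$. Applying $e_z$ to each coordinate, define the column vector
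\begin{gather}v=\sum_{m\ge0}e_z(\theta^{-m-1}z)\,T^m=\sum_{i\ge0}\frac{\alpha_i(z)\,z^{(i)}}{\theta^{q^i}-T}.\label{agf}\end{gather}
The first series converges for $|T|<|\theta|$ and the second continues it meromorphically to all $T$. Since $e_z(z_j)=0$, the functional equation of $e_z$ gives
$$g_nv^{(n)}=(T-\theta)v-g_1v^{(1)}-\ldots-g_dv^{(d)}.$$
So the matrix $\Psi=(v,v^{(1)},\ldots,v^{(d)})$ satisfies
\begin{gather}\Psi^{(1)}=\Psi\Phi.\label{feq}\end{gather}
Here rows and columns are numbered by $0,\ldots,d$, and all entries of $\Phi$ vanish except possibly
$$\Phi_{l+1,l}=1\ \ (0\le l<d),\qquad\Phi_{0,d}=\frac{T-\theta}{g_n},\qquad\Phi_{l,d}=-\frac{g_l}{g_n}\ \ (1\le l\le d).$$

For $i\ge0$ let $\Delta_i\subset X\times\bD_0^*$ be the divisor $t=\pi^{q^i}$. Let $\cW\supset\cO^n$ be the sheaf of vectors of meromorphic functions which are holomorphic off the $\Delta_i$ and have along $\Delta_i$ at most a simple pole, with residue a multiple of $z^{(i)}$. It is a vector bundle with determinant $\cO(\sum_i\Delta_i)$. Let $\gamma\in\SL_n(K)$ act on $X$ as usual and on vectors through $\gamma(t)$. Since $\gamma(\pi^{q^i})z^{(i)}$ is proportional to $(\gamma z)^{(i)}$, this action preserves $\cW$.

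\begin{lem}\label{basis}
The columns of $\Psi$ form a basis of $\cW$. For $\gamma\in\SL_n(K)$ the matrix
$$h_\gamma(z,t)=\Psi(\gamma z,t)^{-1}\gamma(t)\Psi(z,t)$$
lies in $\GL_n(\cO(X\times\bD_0^*))$, and its determinant does not depend on $t$.
\end{lem}

{\sc Proof:} By (\ref{agf}) the columns are sections of $\cW$. The value $\delta(z)$ of $\det\Psi$ at $T=0$ is the Moore determinant of the elements $e_z(z_j/\theta)$. These are linearly independent over $k$, so $\delta(z)\ne0$. By (\ref{feq}) the power series
$$P=\delta^{-1}\cdot\det\Psi\cdot\prod_{i\ge0}(1-T/\theta^{q^i})\in1+T\cO(X)[[T]]$$
satisfies $P^{(1)}=P$. As $X$ is connected, its coefficients are constants in $k$. It converges for $|T|=1$, so it is a polynomial over $k$, and it has no zero with $|T|>1$. Thus $\det\Psi$ generates $\det\cW$, which proves the first assertion. The invertibility of $h_\gamma$ follows because $\gamma$ preserves $\cW$. The formula for $P$ gives $\det h_\gamma=\delta(z)/\delta(\gamma z)$.\hfill$\Box$

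\begin{lem}\label{ext}
We have $h_\gamma\in\GL_n(\cO(X\times\bD_0))$.
\end{lem}

{\sc Proof:} By Lemma \ref{basis} it suffices to show that the Laurent expansion of $h_\gamma$ in $t$ has no polar part. We may check this for fixed $z$, and we write $h=h_\gamma(z,\cdot)$. Introduce a variable $s$ with $s^n=t$ and $s^{(1)}=s$. Put
$$D={\rm diag}(1,s,\ldots,s^d),\qquad\tilde h=D^{-1}hD,\qquad U_z=sD^{-1}\Phi(z)D.$$
The entries of $U_z$ just below the diagonal are $1$, and its last column is
$$g_n^{-1}\,(1-\theta s^n,\ -g_1s^{n-1},\ \ldots,\ -g_ds).$$
Thus $U_z$ is polynomial in $s$, and $U_z(0)$ is an invertible monomial matrix belonging to the cyclic permutation $l\mapsto l+1$ of ${\mathbb Z}/n$. From (\ref{feq}) and $\gamma(t)^{(1)}=\gamma(t)$ we get
\begin{gather}\tilde h^{(1)}=U_{\gamma z}^{-1}\,\tilde h\,U_z.\label{hfe}\end{gather}

Let $|\cdot|_\rho$ be the Gauss norm of radius $\rho$ in $s$. The matrices $U_{\gamma z}$ and $U_z^{-1}$ are bounded near $s=0$, and $|\tilde h^{(1)}|_{\rho^q}=|\tilde h|_\rho^q$. So by (\ref{hfe}) there are $c>0$ and $0<\rho_1<1$ with
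$$c\,|\tilde h|_{\rho^q}\le(c\,|\tilde h|_\rho)^q\qquad\mbox{for }\rho\le\rho_1.$$
Choose $m$ with $c\,|\tilde h|_{\rho_1}\le\rho_1^{-m}$. Then $c\,|\tilde h|_\rho\le\rho^{-m}$ for all $\rho=\rho_1^{q^i}$, $i\ge0$. Hence $\tilde h$ is meromorphic at $s=0$.

Let $s^\nu H$ be its leading term. Since $\tilde h_{ab}=s^{b-a}h_{ab}(s^n)$, we have $H_{ab}=0$ unless $b-a\equiv\nu$ modulo $n$. By (\ref{hfe}), $H_{ab}^q$ is a non-zero multiple of $H_{a+1,b+1}$, indices being taken modulo $n$. As $H\ne0$, it follows that $H$ is an invertible monomial matrix. But $\det\tilde h=\det h$ is a non-zero constant, so $\nu=0$. Therefore $h_{ab}(s^n)=s^{a-b}\tilde h_{ab}$ has order greater than $-n$ in $s$. Thus $h_{ab}$ is holomorphic at $t=0$.\hfill$\Box$\\

For $0<a<f$ we transport $\Psi$, $\cW$ and $h_\gamma$ to the $a$-th disc by $(\phi^*)^a$. Then $\cW$ is a modification of $\cO^n$ on $X\times\cD$ along the divisors $X\times\{\Fr^r\}$, $r\ge0$. The $h_\gamma$ form a cocycle with values in $\GL_n(\cO(X\times\overline\cD))$.

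Let $M$ be a rational representation. Choose an $\cO_K$-lattice in $M$ which is stable under the group scheme $\GL_n$ over $\cO_K$ (\cite{Jan}, I.10.4). Through (\ref{fun}) we obtain a representation $\varrho$ of $\GL_n$ over $\cO(\overline\cD)$. The cocycle $\varrho(h_\gamma)$, $\gamma\in\Gamma$, defines a vector bundle $\cE(M)$ on $Y\times\overline\cD$. The matrix $\varrho(\Psi)$ identifies it with the family of flat bundles $\cM_\sigma$ away from the origins and from the $\Fr^r$:
\begin{gather}\cE(M)_\sigma\cong\cM_\sigma\qquad\mbox{for }\sigma\in\cD-\{\Fr^r\ |\ r\ge0\}.\label{fib}\end{gather}

\begin{satz}\label{fin}
If $M$ is a rational representation, then $\Sigma(M)-\{\Fr^r\ |\ r\ge1\}$ is finite.
\end{satz}

{\sc Proof:} Let ${\mathcal B}$ be the vector bundle on $Y$ whose base change along $\Fr$ is $B$. The base change of $\cM_\sigma$ is $\cM'_{\Fr\circ\sigma}$. Hence $M_{\Fr\circ\sigma}$ is ordinary if and only if $H^*(Y,\cM_\sigma\otimes{\mathcal B})=0$. The set of points $x\in\overline\cD$ with $H^*(Y,\cE(M)_x\otimes{\mathcal B})\ne0$ is Zariski closed. By (\ref{fib}) and Proposition \ref{bdry} it is contained in a union of closed discs of radius less than $1$, so it is finite. Now apply (\ref{fib}) again.\hfill$\Box$

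\begin{kor}\label{curve}
Let $d=1$ and let $M$ be a rational representation. Then (\ref{hod}) degenerates in $E_1$ for $M_\sigma$ whenever $\sigma\notin\{\Fr^r\ |\ r\in{\mathbb Z}\}$. In particular it does so for every automorphism $\sigma\ne{\rm id}$ of $K$.
\end{kor}

{\sc Proof:} Put $\sigma_r=\Fr^r\circ\sigma$ and $m_r=\dim H^0(Y,\cM_{\sigma_r})$ for $r\in{\mathbb Z}$. Since $\cM_{\sigma_r}=\phi^*\cM_{\sigma_{r-1}}$, the space of horizontal sections of $\cM_{\sigma_r}$ has dimension $m_{r-1}$. In particular $m_{r-1}\le m_r$. On the disc $\bD_a$ containing $\sigma$, the function $x\mapsto\dim H^0(Y,\cE(M)_x)$ takes its minimal value off a proper Zariski closed subset. The points $\sigma_{fi}$ lie in this disc and tend to its origin. So for large $i$ we get $m_{fi}\le m_{-f}$ from (\ref{fib}). This forces $m_{-1}=m_0$, so the differential vanishes on $H^0(Y,\cM_\sigma)$. By Serre duality and the same result for $M^*$, it also vanishes on $H^1(Y,\cM_\sigma)$.\hfill$\Box$\\

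{\it Remark:} Let $d$ be arbitrary, let $V=K^n$ and let $L\subset\cV$ be the tautological line bundle on $Y$. It is ample, as $L^n\cong\Omega_Y^d$. For $r\ge1$ the bundle $\cV_{\Fr^r}=(\phi^r)^*\cV$ contains $L^{p^r}$ with its canonical connection. The horizontal sections of $L^{p^r}$ are the $p$-th powers of the sections of $L^{p^{r-1}}$, and for large $r$ there are other sections. Hence (\ref{hod}) does not degenerate for $V_{\Fr^r}$ if $r$ is large. So the powers of Frobenius must be excluded in Theorem \ref{fin}. Since $V_{\Fr^r}$ itself comes from a rational representation, the identity of $K$ can be exceptional.

\section{Algebraicity of the exceptional twists}\label{secalg}

Let $F\subset K$ be a global field whose completion at a place $\infty$ is $K$. We call $\Gamma$ {\it arithmetic over $F$} if there is an $F$-group $\bG$ with an identification $\bG_K=\GL_n$ such that a subgroup of finite index in $\Gamma$ lies in $\bG(F)$ and is relatively compact in the group of points of $\bG$ over the adeles away from $\infty$.

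If $d\ge2$, such an $F$ always exists. Indeed, by the arithmeticity theorem of Margulis and Venkataramana (\cite{Mar}, Chapter IX, and \cite{Ven}), $\Gamma$ is then commensurable with the group of points, integral away from $\infty$, of a form of $\SL_n$ over such a field. Twisting $\GL_n$ by the same cocycle yields $\bG$. Let $\overline F$ be the algebraic closure of $F$ in $C$.

\begin{satz}\label{alg}
Let $\Gamma$ be arithmetic over $F$ and let $M$ be a rational representation. Then $\sigma(F)\subset\overline F$ for every $\sigma\in\Sigma(M)$.
\end{satz}

The proof occupies the rest of this section. By the stability properties of ordinarity we may assume that $\Gamma\subset\bG(F)$ and that $M$ is irreducible. Let $F_1$ be a finite separable extension of $F$ which splits $\bG$. Over a separable closure of $K$, the representation $M$ comes from the irreducible representation of $\bG_{F_1}$ with the same highest weight. Regard the latter as a representation $W_0$ of $\bG$ over $F$. Then $M_\sigma$ is a direct summand of $W_0\otimes_{F,\sigma}C$ for every $\sigma$. So we may assume instead that $M=W_0\otimes_FK$.

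Fix an isomorphism $\bG_{\overline F}\cong\GL_n$ which over $C$ differs from the given one by an inner automorphism. For a noetherian $\overline F$-scheme $S$ put $S\times F=S\times_{{\mathbb F}_p}\spec(F)$. We regard this as an $F$-scheme through the second factor, and we write $\phi$ for its endomorphism $\phi\times1$. The structure map of $S$ defines a section $\Delta:S\to S\times F$, whose image is a Cartier divisor.

If ${\mathcal Q}$ is a $\bG$-torsor on $S\times F$, then $\Delta^*{\mathcal Q}$ is a $\GL_n$-torsor, that is, a vector bundle of rank $n$ on $S$. For a line subbundle $\ell$ of it we define a new torsor ${\mathcal Q}(\ell)$ as follows. Lift the isomorphism $\bG_{\overline F}\cong\GL_n$ to the completed local ring of $\spec(\overline F)\times F$ at $\Delta$. Then ${\mathcal Q}$ becomes a vector bundle on the completion of $S\times F$ along $\Delta$. Replace this bundle by the bundle of its sections having at most a simple pole with residue in $\ell$, and glue the result to ${\mathcal Q}$ outside $\Delta$ (see \cite{BL}). This construction commutes with base change in $S$. It is not affected if the identifications with $\GL_n$ are changed by inner automorphisms.

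Now let $R$ be a noetherian $\overline F$-algebra, $S$ a smooth projective $R$-scheme and $\cP$ a $\bG$-torsor on $S\times F$. Let $S'$ be the Frobenius twist of $S$ over $R$. A ring homomorphism $\xi:F\to R$ and the projection $S'\to S$ define a map $S'\to S\times F$. Let $\cP'_\xi$ be the pull back of $\cP$ along it. If $\xi$ is the structure map, then the pull back of $\cP'_\xi$ along the relative Frobenius $S\to S'$ is $\Delta^*\phi^*\cP$. Thus this vector bundle has a canonical connection over $R$. For arbitrary $\xi$ we put
$$\cK(\cP,\xi)=R\Gamma\Big(S',\ \cP'_\xi(W_0)\otimes\bigoplus_jB^j_{S/R}\Big).$$
Here $\cP'_\xi(W_0)$ is the vector bundle associated with $W_0$, and $B^j_{S/R}$ is the sheaf of exact relative forms. The $B^j_{S/R}$ are vector bundles on $S'$ and commute with base change. Hence $\cK(\cP,\xi)$ is a perfect complex of $R$-modules, and it commutes with derived base change in $R$.\\

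{\bf Definition:} A {\it versal shtuka} over $R$ is a quadruple $(S,\cP,\ell,\tau)$, with $S$ and $\cP$ as above, with a line subbundle $\ell$ of ${\mathcal H}=\Delta^*\phi^*\cP$ and with an isomorphism $\tau:(\phi^*\cP)(\ell)\to\cP$, such that the map
$${\mathcal T}_{S/R}\longrightarrow{\mathcal Hom}(\ell,{\mathcal H}/\ell)$$
induced by the canonical connection is an isomorphism.\\

The gluing in the next lemma is the usual one from the uniformization of moduli spaces of shtukas, carried out here for our given $\Gamma$.

\begin{lem}\label{sht}
There is a versal shtuka $(Y,\cP,L,\tau)$ over $C$ with the following property. For $\sigma\in\cD-\{\Fr^r\ |\ r\ge1\}$, the module $M_\sigma$ is ordinary if and only if $\cK(\cP,\sigma|_F)$ is acyclic.
\end{lem}

{\sc Proof:} Let ${\mathcal C}$ be the smooth projective curve over ${\mathbb F}_p$ with function field $F$, and let $A$ be its ring of functions regular away from $\infty$. The tube of $\infty$ in the rigid curve ${\mathcal C}_C$ is $\overline\cD$. Let ${\mathcal U}$ be the complement in ${\mathcal C}_C$ of the closed discs $|t|\le|\pi|$. Then ${\mathcal U}$ and $\overline\cD$ form an admissible covering. Their intersection contains no $\Fr^r$ with $r\ge0$.

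Let $W$ be a representation of $\bG$ over $F$. By arithmeticity it contains a $\Gamma$-stable $A$-lattice. Through $A\to\cO({\mathcal U})$ this lattice defines a family of flat bundles on $Y\times{\mathcal U}$. Glue it to $\cE(W\otimes_FK)$ by means of $\varrho(\Psi)$. By GAGA the result is an algebraic vector bundle on $Y\times_{{\mathbb F}_p}{\mathcal C}$. Let $\cP(W)$ be its restriction to $Y\times F$.

A morphism of representations induces, for any choice of lattices, a map of the glued bundles with poles of bounded order along $Y\times\{x\}$ for finitely many closed points $x$ of ${\mathcal C}$. By GAGA this map is algebraic, and it is regular on $Y\times F$. Thus $\cP(W)$ is independent of the lattices, and $W\mapsto\cP(W)$ is an exact $F$-linear tensor functor. It therefore comes from a $\bG$-torsor $\cP$ on $Y\times F$.

In analytic terms, pull back by $\phi$ is the operation (\ref{phi}). It fixes the functions coming from $A$ and from $K$, so it preserves the families of flat bundles. It turns $\cW$ into the modification of $\cO^n$ along the $\Fr^r$ with $r\ge1$ only. It fixes $\Psi$ on $\bD_a^*$ for $a\ne0$, and on $\bD_0^*$ it replaces $\Psi$ by $\Psi\Phi$. Both $\Phi$ and $\Phi^{-1}$ are meromorphic at $t=0$. Hence, by GAGA again, the identity of the flat bundles induces an isomorphism $\phi^*\cP\cong\cP$ on the complement of $\Delta$ in $Y\times F$.

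Along $\Delta$, which is the divisor $\sigma={\rm id}$, this isomorphism is given by the inclusion $\cO^n\subset\cW$. So $\Delta^*\phi^*\cP$ is the flat bundle $\cV$ of the standard representation, and we obtain $\tau:(\phi^*\cP)(L)\cong\cP$ with $L\subset\cV$ the tautological line bundle. The map ${\mathcal T}_Y\to{\mathcal Hom}(L,\cV/L)$ is bijective since $X$ is open in ${\mathbb P}^d$. Finally, $\cP'_{\sigma|_F}(W_0)$ is the base change along $\Fr$ of $\cE(M)_{\Fr^{-1}\circ\sigma}$. By (\ref{fib}) this is $\cM'_\sigma$ for the $\sigma$ in question.\hfill$\Box$\\

The proof of the following lemma is Drinfel'd's deformation argument for shtukas \cite{Dr2}.

\begin{lem}\label{rig}
Let $R$ be a local Artinian $\overline F$-algebra. Two versal shtukas over $R$ which become isomorphic over the residue field are isomorphic.
\end{lem}

{\sc Proof:} Call them $(S_i,\cP_i,\ell_i,\tau_i)$, $i=1,2$. By induction it suffices to lift an isomorphism given modulo an ideal $I$ with $I^2=0$. Denote reduction modulo $I$ by a bar. The given isomorphism consists of $\bar u:\bar S_1\cong\bar S_2$ and $\bar\beta:\bar\cP_1\cong\bar u^*\bar\cP_2$.

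Locally on $S_1$, the map $\bar u$ lifts to $R$-morphisms $u$, and these form a torsor under $\bar u^*{\mathcal T}_{\bar S_2}\otimes I$. The absolute Frobenius of $S_i$ factors through $\bar S_i$. Hence $\phi\circ u$ does not depend on the lift $u$, and $\bar\beta$ induces an isomorphism
$$\beta':\phi^*\cP_1\longrightarrow u^*\phi^*\cP_2=(\phi\circ u)^*\cP_2.$$
The lines $\beta'(\ell_1)$ and $u^*\ell_2$ agree modulo $I$. So their difference is a section of $\bar u^*{\mathcal Hom}(\bar\ell_2,\bar{\mathcal H}_2/\bar\ell_2)\otimes I$. For two lifts $u,u'$, the identification $u^*{\mathcal H}_2=u'^*{\mathcal H}_2$ coming from $\phi\circ u=\phi\circ u'$ is the one given by the canonical connection. Thus, when $u$ is changed by a vector field, the difference changes by the image of this vector field under the isomorphism in the definition of versality. Consequently there is exactly one lift $u$ with $\beta'(\ell_1)=u^*\ell_2$. By uniqueness these local lifts glue to an isomorphism $u:S_1\to S_2$.

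Now $\beta'$ induces an isomorphism of the modified torsors. Through $\tau_1$ and $\tau_2$ it gives an isomorphism $\beta:\cP_1\to u^*\cP_2$. This lifts $\bar\beta$, because $\bar\beta$ is compatible with the $\bar\tau_i$. It follows that $\phi^*\beta=\beta'$. Hence $(u,\beta)$ is an isomorphism of shtukas.\hfill$\Box$\\

{\sc Proof of Theorem \ref{alg}:} Suppose that $\sigma\in\Sigma(M)$ and that $y_1=\sigma(x)$ is transcendental over $F$ for some $x\in F$. Then $\sigma$ is not a power of $\Fr$. By Lemma \ref{sht} the complex $\cK(\cP,\sigma|_F)$ is not acyclic.

The shtuka of Lemma \ref{sht} consists of data of finite presentation. So it descends to a versal shtuka, with torsor $\cP_E$, over a subfield $E\subset C$ which is finitely generated over $\overline F$ and contains $\sigma(F)$. Complete $y_1$ to a transcendence basis $y_1,\ldots,y_l$ of $E$ over $\overline F$. After a finite extension of $E$ we may assume that $E$ is separable over $\overline F(y_1^{1/p^e},\ldots,y_l^{1/p^e})$ for some $e\ge0$. Put $R=C[[\epsilon]]$. By Hensel's lemma there is an $\overline F$-algebra homomorphism $\psi:E\to R$, congruent to the inclusion modulo $\epsilon$, which adds $\epsilon$ to $y_1^{1/p^e}$ and fixes the other $y_i^{1/p^e}$. Let $\xi=\psi\circ\sigma|_F$. Then
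\begin{gather}\xi(x)=y_1+\epsilon^{p^e}\notin C.\label{move}\end{gather}

We obtain two versal shtukas over $R$ with the same reduction. The first, with torsor $\cP_1$, arises by base change along $\psi$. The second, with torsor $\cP_2$, arises by base change along $E\subset C\subset R$. By Lemma \ref{rig} they are isomorphic over $R/\epsilon^m$ for every $m$. Hence
\begin{gather}\cK(\cP_1,\xi)\otimes_R^{\mathbb L}R/\epsilon^m\ \cong\ \cK(\cP_2,\xi)\otimes_R^{\mathbb L}R/\epsilon^m.\label{comp}\end{gather}
We have $\cK(\cP_1,\xi)=\cK(\cP_E,\sigma|_F)\otimes_{E,\psi}R$, which is a non-zero sum of shifts of free $R$-modules. So the cohomology of the left hand side of (\ref{comp}) has length at least $m$.

On the other hand, extend the shtuka of Lemma \ref{sht} from $C$ to the ring $C\otimes_{{\mathbb F}_p}F$, and let $\cK_{univ}$ be its complex for the homomorphism $F\to C\otimes F$ given by the second factor. The ring $C\otimes F$ is a finite product of Dedekind domains, one for each connected component of ${\mathcal C}_C$, and its maximal ideals have residue field $C$. Each component of ${\mathcal C}_C$ contains one of the discs $\bD_a$. So by Proposition \ref{bdry} and Lemma \ref{sht} the perfect complex $\cK_{univ}$ is acyclic at some point of each component. It is therefore supported at finitely many maximal ideals.

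The complex $\cK(\cP_2,\xi)$ is the base change of $\cK_{univ}$ along $1\otimes\xi:C\otimes F\to R$. By (\ref{move}) the kernel of this map is not a maximal ideal. Thus $\cK(\cP_2,\xi)$ becomes acyclic over the fraction field of $R$, and its cohomology has finite length. So the length of the cohomology of the right hand side of (\ref{comp}) is bounded independently of $m$. This is a contradiction.\hfill$\Box$

\end{document}
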